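\documentclass[10pt,leqno]{amsart}
\usepackage{amsmath,amsfonts,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\ang}{\sphericalangle}
\newcommand{\pinf}{\partial_\infty}

\begin{document}
\title[Convex functions and the SC condition]{Convex functions and the strict convexity condition on Cartan-Hadamard manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Hadamard manifolds, convexity at infinity, convex functions}

\begin{abstract}
We give a short proof of the theorem of Casteras, Holopainen, and Ripoll on the Strict Convexity (SC) condition for Cartan-Hadamard manifolds with radial curvature bounds. One argument covers both of their alternative hypotheses and replaces them by the convergence of a single integral. We construct a convex $C^2$ function supported in a given neighborhood of a point at infinity, as a locally finite sum of explicit bump functions. Its sublevel sets are the required convex sets, and no smoothing is needed.
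\end{abstract}

\maketitle

\section{Introduction}
This paper is concerned with convexity at infinity in a Cartan-Hadamard manifold $M$, that is, a complete simply connected Riemannian manifold of dimension $n\ge2$ with sectional curvature $K_M\le 0$. We write $\pinf M$ for its sphere at infinity and give $\overline M=M\cup\pinf M$ the cone topology \cite{EO}. For $\Omega\subset M$, the set of limit points of $\Omega$ in $\pinf M$ is denoted by $\pinf\Omega$. A point $o\in M$ is fixed throughout, and $\rho=d(o,\cdot)$.

Convex sets with prescribed behavior at infinity serve as barriers in the asymptotic Dirichlet and Plateau problems; see \cite{choi,RT,CHR}. The following property was introduced for this purpose by Ripoll and Telichevesky \cite{RT}.

\begin{definition}[SC condition]
The manifold $M$ satisfies the \emph{SC condition} if for every open set $W\subset\pinf M$ and every $x_0\in W$ there is an open set $\Omega\subset M$ with $C^2$ boundary such that $M\setminus\Omega$ is convex and $x_0\in\operatorname{int}\pinf\Omega\subset W$, the interior being taken in $\pinf M$.
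\end{definition}

Let us review what is known. Anderson \cite{And} constructed convex sets of this kind when $K_M$ lies between two negative constants, by cutting small pieces out of larger and larger balls. Borb\'ely \cite{Bor1} extended the construction to a lower bound that decreases exponentially. Ripoll and Telichevesky \cite{RT} obtained the SC condition when $-e^{2k\rho}\rho^{-2-2\varepsilon}\le K_M\le-k^2$ outside a compact set, where $k,\varepsilon>0$. The examples of Ancona \cite{Anc} and Borb\'ely \cite{Bor2} show that an upper bound alone is not enough.

Casteras, Holopainen, and Ripoll \cite{CHR} allowed both bounds to vary. They assume that, for some $R^*>0$,
\begin{equation}\label{curv}
-b^2(\rho(x))\le K_M(x)\le-a^2(\rho(x))\qquad\text{whenever }\rho(x)\ge R^*.
\end{equation}
Here $a,b\colon[0,\infty)\to[0,\infty)$, and $a$ is always continuous. Let $f_a$ be the solution of
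\[
f_a''=a^2f_a,\qquad f_a(0)=0,\qquad f_a'(0)=1.
\]
Their main theorem reads as follows.

\begin{theorem}[\cite{CHR}]\label{thmCHR}
Let $M$ satisfy \eqref{curv} with a monotonic function $b$. Then each of the following two hypotheses implies the SC condition.
\begin{enumerate}
\item There are constants $C_1,t_0>0$, $\tilde\varepsilon,2\alpha\in(0,\varepsilon)$, and $\lambda\in(0,1)$ such that, for all large $t$,
\begin{gather*}
a^2(t)\ge\frac{1+\varepsilon}{t^2\log t},\qquad b(t/2)\le C_1b(t),\qquad b(t+1)\le C_1b(t),\\
\frac{(\log t)^{\tilde\varepsilon}}{t}\le b(t)\le\frac{f_a'(t)}{t(\log t)^{1+2\alpha}}\,\frac{f_a(\lambda t)}{f_a(t)}.
\end{gather*}
When $b$ is increasing, $f_a(\lambda t)$ may be replaced by $f_a(t-t_0)$.
\item The functions $a$ and $b$ are continuous and increasing, $b(0)>0$, and, for some $\varepsilon>0$,
\[
\lim_{t\to\infty}\frac{t(\log t)^{1+\varepsilon}f_a(t-2)\,b(t)}{f_a'(t-2)f_a(t-3)}<\infty.
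\]
\end{enumerate}
\end{theorem}

The two cases have different proofs in \cite{CHR}. Case (1) is based on smoothing an angular function with a kernel of variable width, following Holopainen and V\"ah\"akangas \cite{HV}, and on estimates for the first and second derivatives of the result. Case (2) follows Anderson's construction in the form given in \cite{RT}. There one has to prove that an inductively defined set is convex, and its boundary is at first not smooth.

We deduce both cases from the following more general statement.

\begin{theorem}\label{thmmain}
Let $M$ satisfy \eqref{curv}, where $b>0$, the function $1/b$ is Lipschitz on $[0,\infty)$, and
\begin{equation}\label{int}
\int_0^\infty\frac{b(t)}{f_a'(t)}\,dt<\infty.
\end{equation}
Then, for every $x_0\in\pinf M$ and every neighborhood $U$ of $x_0$ in $\overline M$, there is a convex function $u\in C^2(M)$, $u\ge0$, which vanishes outside $U$, has positive definite Hessian on $\{u>0\}$, and tends to $\infty$ at $x_0$. In particular, $M$ satisfies the SC condition.
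\end{theorem}

Observe that \eqref{int} compares $b$ and $f_a'$ at the same radius. It admits pairs $a,b$ that satisfy neither (1) nor (2); see Remark~\ref{example}.

The idea of the proof is to work with functions instead of sets. Around each point $p$ far from $o$ we write down a bump function that is strictly convex at $p$ and fails to be convex only on a compact set lying farther from $o$ than $p$. We repair this failure by adding large multiples of finitely many further bumps, and repeat. The bad set moves off to infinity, and \eqref{int} bounds the total angle through which it drifts. The only geometric tools are the Hessian and Rauch comparison theorems.

Several ingredients come from earlier work. Perturbing a radial function by a small function of $d(p,\cdot)$ and adding up the resulting angles is Anderson's idea \cite{And}, refined in \cite{Bor1,RT,CHR}; see \cite[Appendix A]{CEM} for a recent account in the pinched case. The length scale $1/b$ is the one used in \cite{HV}. Pushing a bad set to infinity by adding bumps is the method of Demailly \cite{Dem} for constructing subharmonic exhaustion functions; see also Napier and Ramachandran \cite{NR}. Our contribution is to carry out that method with convex functions, and with control of the angles. In the different setting of conformally compact manifolds, Wood \cite{Wood} obtains convex barriers from level sets of explicit functions built from the compactification.

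In Section~\ref{sec:bump} we construct the bump functions. In Section~\ref{sec:sc} we add them up to prove Theorem~\ref{thmmain}, and then derive Theorem~\ref{thmCHR}.

\section{Construction of the bump functions}\label{sec:bump}
In this section $M$, $a$, and $b$ are as in Theorem~\ref{thmmain}. We denote by $g$ the metric, by $D^2$ the Hessian, by $d_p$ the distance from $p$, and by $\ang_o(p,q)$ the angle at $o$ between $p$ and $q$.

We may assume that the bounds \eqref{curv} hold on all of $M$, so that $a\le b$, and that
\begin{equation}\label{lip}
b(0)\ge1,\qquad 1/b\ \text{ is $\tfrac12$-Lipschitz}.
\end{equation}
To arrange this, multiply $b$ by a large constant, and replace $a$ by $\zeta a$, where $\zeta$ is continuous, $0\le\zeta\le1$, $\zeta=0$ on $[0,R^*]$, and $\zeta=1$ on $[R^*+1,\infty)$. For small $c>0$ the function $y=f_{\zeta a}-cf_a$ has positive value and derivative at $R^*+1$, and it solves $y''=a^2y$ from there on. Hence $f_{\zeta a}'\ge cf_a'$ on $[R^*+1,\infty)$, and \eqref{int} is preserved.

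Write $f=f_a$ and $F(t)=\int_0^tf$. Both $f$ and $f'$ are nondecreasing, and $f'\ge1$. We use three standard comparison estimates (see \cite{GW}):
\begin{align}
D^2(F\circ\rho)&\ge f'(\rho)\,g&&\text{on }M\setminus\{o\},\label{hess1}\\
\ang_o(p,q)&\le d(p,q)/f(t)&&\text{if $\rho\ge t>0$ on the segment $[p,q]$},\label{angle}\\
D^2(d_p^2)&\le2(1+\beta\delta)\,g&&\text{on $\bar B(p,\delta)$, if $K_M\ge-\beta^2$ there}.\label{hess2}
\end{align}
Indeed, a normal Jacobi field $J$ along a ray from $o$, with $J(0)=0$ and $|J'(0)|=1$, satisfies $|J|''\ge a^2|J|$. Sturm comparison gives $|J|'/|J|\ge f'/f$ and $|J|\ge f$. The first inequality means that $D^2\rho\ge(f'/f)(g-d\rho\otimes d\rho)$, which yields \eqref{hess1}, and the second yields \eqref{angle}. Finally, \eqref{hess2} follows from the Hessian comparison $D^2(d_p^2)\le2\beta d_p\coth(\beta d_p)\,g$ and the inequality $x\coth x\le1+x$.

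On the scale $1/b$, the functions $b$ and $f$ change by bounded factors only.

\begin{lemma}\label{scale}
Let $r\ge6$ and $\delta=1/b(r)$. Then $r-\delta\ge r/2-1$,
\[
\frac1{2\delta}\le b\le\frac2\delta\ \text{ on }[r-\delta,r+\delta],\qquad\text{and}\qquad f(r+\delta)\le e^{12}f(r-\delta).
\]
\end{lemma}

\begin{proof}
The first two claims hold for every $r\ge2$, since \eqref{lip} gives $\delta\le1+r/2\le r$ and $|1/b-\delta|\le\delta/2$ on $[r-\delta,r+\delta]$. On $[r-\delta,r]$ we therefore have $f''\le b^2f\le4f(r)/\delta^2$, and Taylor's formula gives
\[
0\le f(r-\delta)\le f(r)-\delta f'(r)+2f(r).
\]
Thus $f'\le3bf$ on $[2,\infty)$. If $r\ge6$, then $r-\delta\ge2$, so $(\log f)'\le6/\delta$ on $[r-\delta,r+\delta]$. The last claim follows by integration.
\end{proof}

Next we define the function that will control the angles. Since $b(t)\ge1/(1+t/2)$, the map $s(t)=\int_0^tb$ is an increasing homeomorphism of $[0,\infty)$. Define $\omega$ by $\omega(s(t))=1/f'(t)$ for $t\ge0$, and by $\omega=1$ on $(-\infty,0)$. Then $\omega$ is positive and nonincreasing, and $\int_0^\infty\omega=\int_0^\infty b/f'<\infty$. Hence
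\[
\Phi(t)=128\,e^{12}\int_{s(t)-4}^\infty\omega
\]
is positive, and $\Phi(t)\to0$ as $t\to\infty$.

\begin{proposition}\label{bump}
Let $p\in M$ with $r=\rho(p)\ge6$, and put $\delta=1/b(r)$ and $B_p=\bar B(p,\delta)$. There are a nonnegative function $\varphi_p\in C^2(M)$, supported in $B_p$, and a nonempty compact set $E_p\subset B_p$ such that:
\begin{enumerate}
\item[(a)] $\varphi_p>0$ and $D^2\varphi_p>g$ at $p$;
\item[(b)] $D^2\varphi_p>0$ on $\{\varphi_p>0\}\setminus E_p$;
\item[(c)] $F(\rho(q))\ge F(r)+\delta^2/64$ for all $q\in E_p$;
\item[(d)] $\ang_o(p,x)\le\Phi(r)-\Phi(\rho(q))$ for all $x\in B_p$ and $q\in E_p$.
\end{enumerate}
\end{proposition}

\begin{proof}
Let $k=f'(r-\delta)\ge1$ and
\[
v=F\circ\rho-F(r)+\frac k8\Bigl(\frac{\delta^2}8-d_p^2\Bigr).
\]
Then $v(p)>0$. On $B_p$ we have $\rho\ge r-\delta>0$ and, by Lemma~\ref{scale}, $K_M\ge-(2/\delta)^2$. So \eqref{hess1} and \eqref{hess2} give
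\[
D^2v\ge kg-\tfrac k8\cdot6g>0\quad\text{on }B_p.
\]
Choose a smooth function $\eta\ge0$, supported in $B_p$ and equal to $1$ on $B(p,\delta/2)$. With a constant $c>0$, set
\[
\varphi_p=c\,\eta\,\max(v,0)^3,\qquad E_p=\{q\in M\colon\delta/2\le d_p(q)\le\delta,\ v(q)\ge0\}.
\]
Near a point of $\{\varphi_p>0\}\setminus E_p$ we have $v>0$ and $\varphi_p=cv^3$, and therefore
\[
D^2\varphi_p=3cv^2D^2v+6cv\,dv\otimes dv>0.
\]
This proves (b), and also (a) if $c$ is large. By (b), a maximum point of $\varphi_p$ lies in $E_p$, so $E_p\ne\emptyset$.

Now let $q\in E_p$ and $t=\rho(q)\le r+\delta$. Since $v(q)\ge0$ and $d_p(q)\ge\delta/2$,
\[
F(t)-F(r)\ge k\delta^2/64,
\]
which proves (c). In particular $t>r$, and $F(t)-F(r)\le(t-r)f(r+\delta)$. Using $b\ge1/(2\delta)$, we obtain
\[
s(t)-s(r)\ge\frac{t-r}{2\delta}\ge\frac{k\delta}{128f(r+\delta)}.
\]
Using $b\le2/\delta$, we obtain $s(t)-4\le s(r-\delta)$, so that $\omega\ge1/k$ on $(-\infty,s(t)-4]$. These two estimates and Lemma~\ref{scale} give
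\[
\Phi(r)-\Phi(t)\ge128\,e^{12}\,\frac{s(t)-s(r)}k\ge\frac{e^{12}\delta}{f(r+\delta)}\ge\frac{\delta}{f(r-\delta)}.
\]
By \eqref{angle}, the right side is at least $\ang_o(p,x)$ for every $x\in B_p$. This proves (d).
\end{proof}

\section{SC condition}\label{sec:sc}

\subsection{Proof of Theorem \ref{thmmain}}
We keep the normalization and notation of Section~\ref{sec:bump}, and put $\theta=\ang_o(x_0,\cdot)$. Since $\Phi$ tends to $0$, we can fix $r_0\ge6$ so large that the truncated cone
\[
T=\{x\in M\colon\rho(x)\ge r_0/2-1,\ \theta(x)\le\Phi(r_0)\}
\]
is contained in $U$. Let $p_0$ be the point with $\rho(p_0)=r_0$ on the ray from $o$ to $x_0$. It belongs to the set
\[
S=\{p\in M\colon\rho(p)\ge r_0,\ \theta(p)+\Phi(\rho(p))\le\Phi(r_0)\}.
\]
If $p\in S$, $x\in B_p$, and $q\in E_p$, then (d) and the triangle inequality for angles give
\[
\theta(x)+\Phi(\rho(q))\le\theta(p)+\Phi(\rho(p))\le\Phi(r_0).
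\]
Taking $x=q$ and using (c), we see that $E_p\subset S$. Since $E_p\ne\emptyset$, $\Phi>0$, and $\rho\ge\rho(p)/2-1$ on $B_p$, we also see that $B_p\subset T$.

We now construct nonempty compact sets $Z_j\subset S$ and nonnegative functions $u_j\in C^2(M)$, supported in $T$, such that
\begin{equation}\label{ind}
D^2u_j>0\quad\text{on }\{u_j>0\}\setminus Z_j.
\end{equation}
A nonnegative $C^2$ function has nonnegative Hessian at its zeros. Thus \eqref{ind} implies $D^2u_j\ge0$ outside $Z_j$, and (b) implies $D^2\varphi_p\ge0$ outside $E_p$.

Start with $u_0=0$ and $Z_0=\{p_0\}$. Given $u_j$ and $Z_j$, use (a) and compactness to choose a finite set $P_j\subset Z_j$ such that the open sets $\{D^2\varphi_p>g\}$, $p\in P_j$, cover $Z_j$. Choose $N_j>\max_{Z_j}\|D^2u_j\|$ and set
\[
u_{j+1}=u_j+N_j\sum_{p\in P_j}\varphi_p,\qquad Z_{j+1}=\bigcup_{p\in P_j}E_p.
\]
By the above, $Z_{j+1}\subset S$ and $u_{j+1}$ is supported in $T$. To check \eqref{ind}, let $x\notin Z_{j+1}$ with $u_{j+1}(x)>0$. All the $\varphi_p$, $p\in P_j$, have nonnegative Hessian at $x$. If $x\in Z_j$, one of these Hessians exceeds $g$, so $D^2u_{j+1}\ge D^2u_j+N_jg>0$ at $x$. If $x\notin Z_j$, then $u_j$ has nonnegative Hessian at $x$ as well. One of the summands of $u_{j+1}$ is positive at $x$, and its Hessian is positive definite there by (b) or by \eqref{ind}. This completes the induction.

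The sets $Z_j$ go to infinity. Indeed, $m_j=\min_{Z_j}\rho$ is increasing by (c). If $m_j\le R$ for all $j$, then (c) would give
\[
F(m_{j+1})-F(m_j)\ge\frac1{64\max_{[0,R]}b^2}
\]
for all $j$, which is impossible. Since $u_{j+1}-u_j$ is supported in $\{\rho\ge m_j/2-1\}$, the sequence $(u_j)$ is eventually constant on every compact set. Its limit $u\in C^2(M)$ is nonnegative and vanishes outside $T\subset U$. By \eqref{ind}, $D^2u>0$ on $\{u>0\}$. Hence $D^2u\ge0$ everywhere, and $u$ is convex.

We have $u(o)=0$ and $u(p_0)\ge u_1(p_0)>0$. So $u\ge c>0$ on a neighborhood of $p_0$ in the sphere $\{\rho=r_0\}$. Convexity along the rays from $o$ then gives $u\ge c\rho/r_0$ on a truncated cone about $x_0$. Thus $u$ tends to $\infty$ at $x_0$.

It remains to verify the SC condition. Given an open set $W\subset\pinf M$ containing $x_0$, take for $U$ a closed neighborhood of $x_0$ with $U\cap\pinf M\subset W$, and let
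\[
\Omega=\{u>1\}.
\]
Then $M\setminus\Omega$ is convex. The critical points of the convex function $u$ are its minimum points, where $u=0$, so $\partial\Omega=\{u=1\}$ is a $C^2$ hypersurface. Finally, $\pinf\Omega\subset W$ because $\Omega\subset U$, and $x_0\in\operatorname{int}\pinf\Omega$ because $u$ tends to $\infty$ at $x_0$.\qed

\subsection{Proof of Theorem \ref{thmCHR}}
It suffices to replace $b$ by a larger function to which Theorem~\ref{thmmain} applies. Choose $R\ge R^*$ with $b>0$ on $[R,\infty)$, and define $\tilde b$ on $[0,\infty)$ by
\[
\frac1{\tilde b(t)}=\inf_{\tau\ge R}\Bigl(\frac1{b(\tau)}+|t-\tau|\Bigr).
\]
The infimum is positive because the monotonic function $b$ is locally bounded. The function $1/\tilde b$ is $1$-Lipschitz, and $\tilde b\ge b$ on $[R,\infty)$. So \eqref{curv} holds with $\tilde b$ and $R$ in place of $b$ and $R^*$, and only \eqref{int} has to be checked. Below, $t$ is large and $C$ denotes constants independent of $t$.

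If $b$ is nondecreasing, we distinguish $\tau\le t+1$ from $\tau>t+1$ in the infimum and find
\begin{equation}\label{incr}
\tilde b(t)\le\max\{b(t+1),1\}\le Cb(t+1).
\end{equation}
If $b$ is nonincreasing, we distinguish $\tau\ge t/2$ from $\tau<t/2$ and find
\begin{equation}\label{decr}
\tilde b(t)\le\max\{b(t/2),2/t\}.
\end{equation}

Assume (1). Then $b(t+1)$, $b(t/2)$, and $2/t$ are all at most $Cb(t)$. Since $f_a$ is increasing, either form of the upper bound for $b$, together with \eqref{incr} or \eqref{decr}, gives
\[
\tilde b(t)\le Cb(t)\le\frac{Cf_a'(t)}{t(\log t)^{1+2\alpha}}.
\]
Assume (2). We use \eqref{incr}, then the hypothesis at $t+2$, and $f_a(t-1)\le f_a(t)$ to get
\[
\tilde b(t)\le Cb(t+2)\le\frac{Cf_a'(t)}{t(\log t)^{1+\varepsilon}}.
\]
In both cases $\tilde b/f_a'$ is integrable, and Theorem~\ref{thmmain} gives the SC condition.\qed

\begin{remark}\label{example}
Let $a(t)=e^t$ and $b(t)=\exp(e^t-t)$. Then $1/b$ is Lipschitz and $b''=(e^{2t}-e^t+1)b\le a^2b$. By Sturm comparison, $f_a'\ge cb'=c(e^t-1)b$ on $[1,\infty)$ for some $c>0$, so \eqref{int} holds. Hence $M$ satisfies the SC condition if
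\[
-\exp(2e^{\rho}-2\rho)\le K_M\le-e^{2\rho}
\]
outside a compact set. This pair $a,b$ does not satisfy (1), since $b(t+1)/b(t)$ is unbounded. It does not satisfy (2) either: that would force $b(t+2)\le Cf_a'(t)$ for large $t$, whereas comparison with $\exp(e^t)$ gives $f_a'(t)\le\exp(e^t+t)$.
\end{remark}

\end{document}
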